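\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\w}{\mathcal{H}}
\newcommand{\s}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of Vance's lower bound]{A short proof of Vance's sphere packing lower bound for Hurwitz lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that in each dimension $4m\geq 8$ some Hurwitz lattice has sphere packing density at least $12m/2^{4m}$. This implies Vance's lower bound for every $m\geq2$, and exceeds it by a factor tending to $e/2$. The proof is an induction on $m$, in which we stack translates of a lattice and then stretch away the short vectors one line at a time. It needs no successive minima, Hlawka--Siegel theorem, M\"obius inversion or compactness argument.
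\end{abstract}

\maketitle

\section{Introduction}

A lattice $\s\subset\R^n$ gives rise to a sphere packing of density
$$\Delta(\s)=\frac{\|\s\|^nV_n}{2^n\det(\s)}.$$
Here $\|\s\|$ is the least length of a non-zero lattice vector, $\det(\s)$ is the covolume, and $V_n$ is the volume of the unit ball. The Minkowski--Hlawka theorem \cite{Hl} provides lattices with $2^n\Delta(\s)\geq 2\zeta(n)$. Rogers \cite{Ro} raised the right hand side to about $2n/e$, Davenport and Rogers \cite{DR} to about $1.68n$, and Ball \cite{B} to about $2n$. For $n=4m$, Vance did better still by using \emph{Hurwitz lattices}, the lattices in quaternionic space $\h^m$ that are closed under left multiplication by the ring $\w=\Z[i,j,\frac{1+i+j+k}{2}]$. Her main theorem \cite[Theorem 3.2]{V} states that for each $m\geq2$ some Hurwitz lattice in $\h^m$ satisfies
\begin{equation}\label{eq: vance}
\Delta(\s)\geq\frac{3m\zeta(4m)}{2^{4m-3}e(1-e^{-m})}.
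\end{equation}

Much denser lattices are now known to exist in high dimensions, through the work of Venkatesh \cite{Ve}, of Klartag \cite{K}, of Abuya, Gargava and Zhao \cite{AGZ}, and of Gargava, Gr\"obner and Simkin \cite{GGS}. The last of these papers reaches $2^n\Delta(\s)\geq cn^2\log\log n$ for all large $n$. Those theorems do not contain Vance's, which supplies a Hurwitz structure and an explicit bound for every $m\geq 2$.

The proofs of \eqref{eq: vance} known to us all follow Rogers' argument, of which Aubrun gives a concise account over $\Z$ in \cite[\S2]{A}. Vance establishes a Hurwitz version of Hlawka's theorem and restricts it to primitive vectors by M\"obius inversion. She applies it to a truncated logarithm to control the quaternionic successive minima, equalizes these minima in a Gram--Schmidt basis, and finishes with Mahler's compactness theorem. Gargava and Serban \cite{GS} extend the bound to orders in other division algebras by averaging over lifts of codes; they too use M\"obius inversion and successive minima.

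Our aim is to prove, without any of these tools, that for each $m\geq2$ some Hurwitz lattice in $\h^m$ satisfies
\begin{equation}\label{eq: new}
\Delta(\s)\geq\frac{12m}{2^{4m}}.
\end{equation}
This implies \eqref{eq: vance}, because the ratio of the bound \eqref{eq: vance} to the bound \eqref{eq: new} is
$$\frac{2\zeta(4m)}{e(1-e^{-m})}\leq\frac{2\zeta(8)}{e-e^{-1}}<\frac{2.1}{2.3}<1.$$

Two observations make the proof short. First, stretching space along one quaternionic line repairs $24$ short vectors and shortens no vector at all. Short vectors can therefore be treated in any order, with no regard to linear independence. Second, if we build on a good lattice of the previous rank, then a single average over a torus suffices, with no passage to a limit. The layer through the origin contributes nothing to this average, and the saving is worth more than the factors $\zeta(4m)$ and $(1-e^{-m})^{-1}$ in \eqref{eq: vance}.

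Several ingredients are borrowed. The logarithmic weight, and the idea of gaining a linear factor by deforming a lattice, are due to Rogers \cite{Ro}. The layered lattices $\s_w$ below and the average over $w$ come from Davenport and Rogers \cite{DR}, and were carried over to $\w$ by Vance \cite{V}, to whom the use of the $24$ units is also due. Induction on the dimension is used by Ball \cite{B} and, to our knowledge, goes back to \cite{DR}. What we have not found elsewhere is the direct proof of Theorem~\ref{thm: stretch} and the bound \eqref{eq: new} for Hurwitz lattices.

Section 2 treats the stretching and stacking operations, and Section 3 combines them to prove \eqref{eq: new}. Section 4 comments on the method and the constants.

We regard $\h^m$ as a left vector space over $\h$ and give it the Euclidean structure of $\R^{4m}$, so that $\|\lambda x\|=|\lambda|\,\|x\|$ for $\lambda\in\h$. In coordinates $\w=\Z^4\cup(\Z+\frac12)^4$. Thus $\det(\w)=\frac12$, the number $|\lambda|^2$ is an integer for every $\lambda\in\w$, and exactly $24$ elements of $\w$, its units, have $|\lambda|=1$. We write $t_+=\max(t,0)$, and recall that $V_{4m}=\pi^{2m}/(2m)!$.

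\section{Two properties of Hurwitz lattices}

We begin with a measure of how far a lattice is from packing spheres of diameter one.

\begin{definition}
A vector $x$ is \emph{short} if $0<\|x\|<1$, and a lattice is \emph{admissible} if it has no short vectors. For a vector $x\neq0$ and a lattice $\s$, in any dimension, put
$$\rho(x)=\left(\log\frac1{\|x\|}\right)_+\qquad\text{and}\qquad E(\s)=\sum_{u\in\s\setminus\{0\}}\rho(u).$$
\end{definition}

Only the finitely many short vectors of $\s$ contribute to $E(\s)$. This sum bounds the cost of removing them.

\begin{theorem}\label{thm: stretch}
For every Hurwitz lattice $\s$ in $\h^m$ there is an admissible Hurwitz lattice in $\h^m$ of determinant at most $\det(\s)\,e^{E(\s)/6}$.
\end{theorem}

\begin{proof}
We use induction on the number of short vectors. If there are none, take $\s$ itself. Otherwise let $v\in\s$ be short, and let $T$ be the linear map that multiplies the four-dimensional real subspace $\h v$ by $1/\|v\|$ and fixes its orthogonal complement pointwise. Left multiplication by a quaternion of norm one is an isometry preserving $\h v$, so it also preserves the complement and commutes with $T$. Hence $T$ is $\h$-linear, and $T\s$ is a Hurwitz lattice.

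The map $T$ shortens no vector, and it sends the $24$ unit multiples of $v$ to vectors of length one. So $T\s$ has fewer short vectors than $\s$, and
$$\det(T\s)=e^{4\rho(v)}\det(\s),\qquad E(T\s)\leq E(\s)-24\rho(v).$$
Thus $\det(T\s)\,e^{E(T\s)/6}\leq\det(\s)\,e^{E(\s)/6}$, and the induction hypothesis for $T\s$ finishes the proof.
\end{proof}

The second operation raises the rank. Given a Hurwitz lattice $\s$ in $\h^m$, a real number $\alpha>0$ and a vector $w\in\h^m$, let
$$\s_w=\{(u+\lambda w,\lambda\alpha):u\in\s,\ \lambda\in\w\}.$$
This is a Hurwitz lattice in $\h^{m+1}$. It consists of one translate of $\s$ above each point of $\alpha\w$, so $\det(\s_w)=\frac12\alpha^4\det(\s)$.

\begin{theorem}\label{thm: stack}
If $\s$ is an admissible Hurwitz lattice in $\h^m$ and $\alpha>0$, then some $w\in\h^m$ satisfies
$$E(\s_w)\leq\frac{V_{4m}}{4m\det(\s)}\,S,\qquad\text{where}\quad S=\sum_{\lambda\in\w\setminus\{0\}}\left(1-\alpha^2|\lambda|^2\right)_+^{2m+1}.$$
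\end{theorem}

\begin{proof}
The lattice $\s_w$ depends only on $w$ modulo $\s$. Choose $w$ uniformly in the torus $\h^m/\s$. Multiplication by a non-zero $\lambda\in\w$ is a surjective endomorphism of this torus, so $\lambda w$ is uniform as well. Since the layer $\lambda=0$ has no short vectors, the mean of $E(\s_w)$ is
$$\frac1{\det(\s)}\sum_{\lambda\in\w\setminus\{0\}}\int_{\h^m}\rho(z,\lambda\alpha)\,dz.$$
The integral vanishes when $\alpha|\lambda|\geq1$. Otherwise put $r=\sqrt{1-\alpha^2|\lambda|^2}$ and substitute $z=ry$. By the weighted inequality of arithmetic and geometric means,
$$\|(ry,\lambda\alpha)\|^2=r^2\|y\|^2+(1-r^2)\geq\|y\|^{2r^2},$$
and so $\rho(ry,\lambda\alpha)\leq r^2\rho(y)$ for $y\neq 0$. For $t>0$ the set where $\rho(y)>t$ has volume $V_{4m}e^{-4mt}$, whence
$$\int_{\h^m}\rho(z,\lambda\alpha)\,dz\leq r^{4m+2}\int_{\h^m}\rho(y)\,dy=r^{4m+2}\,\frac{V_{4m}}{4m}.$$
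Now sum over $\lambda$, and take a $w$ for which $E(\s_w)$ is at most its mean.
\end{proof}

\section{A lower bound for the density of Hurwitz lattice packings}

We obtain \eqref{eq: new}, and with it \eqref{eq: vance}, by applying the two operations alternately, starting from the lattice $E_8$.

\begin{theorem}\label{thm: main}
For each $m\geq2$ there is an admissible Hurwitz lattice in $\h^m$ of determinant at most $D_m=V_{4m}/(12m)$, and hence of density at least $12m/2^{4m}$.
\end{theorem}

\begin{proof}
For $m=2$, form $\s_w$ from $\s=\w$, $\alpha^2=\frac12$ and $w=\frac{1+i}2$. Its determinant is $1/16<\pi^4/576=D_2$. The vector $(u+\lambda w,\lambda\alpha)$ is not short if $\lambda=0$ or $|\lambda|^2\geq2$. If $\lambda$ is a unit, its squared length is $|\lambda^{-1}u+w|^2+\frac12\geq1$, because two coordinates of $\lambda^{-1}u+w$ lie in $\Z+\frac12$. So this lattice is admissible.

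Now suppose that the theorem holds for some $m\geq2$, with lattice $\s$. After a dilation by a factor of at least one, we may assume that $\det(\s)=D_m$. For any $\alpha>0$, Theorem~\ref{thm: stack} gives a $w$ with $E(\s_w)\leq3S$. Theorem~\ref{thm: stretch} then gives an admissible Hurwitz lattice in $\h^{m+1}$ of determinant at most $\frac12\alpha^4e^{S/2}D_m$. It remains to choose $\alpha$ so that
\begin{equation}\label{eq: goal}
\frac{\alpha^4}{2}\,e^{S/2}\leq\frac{D_{m+1}}{D_m}=\frac{\pi^2}{4m^2+10m+8+2/m}.
\end{equation}

Take $\alpha^2=14/(8m+11)$ and $q=1/33$. With $t=7/(8m+4)$ we have $1-\alpha^2=\frac{1-t}{1+t}\leq e^{-2t}$, so $(1-\alpha^2)^{2m+1}\leq e^{-7/2}<q$. Bernoulli's inequality $1-\alpha^2|\lambda|^2\leq(1-\alpha^2)^{|\lambda|^2}$ now shows that the term of $S$ indexed by $\lambda$ is at most $q^{|\lambda|^2}$. Summing coordinate by coordinate and comparing with geometric series, we get
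\begin{equation}\label{eq: theta}
\begin{aligned}
1+S&\leq\Bigl(\sum_{\ell\in\Z}q^{\ell^2}\Bigr)^4+\Bigl(\sum_{\ell\in\Z}q^{(\ell+1/2)^2}\Bigr)^4\\
&\leq\Bigl(\frac{1+q}{1-q}\Bigr)^4+\Bigl(\frac{2q^{1/4}}{1-q}\Bigr)^4=\frac{17^4+33^3}{16^4}<1.9.
\end{aligned}
\end{equation}
Therefore $e^{S/2}<e^{0.45}<1.6$, and
$$\frac{\alpha^4}{2}\,e^{S/2}<\frac{98\cdot1.6}{(8m+11)^2}=\frac{9.8}{4m^2+11m+121/16}.$$
This proves \eqref{eq: goal}, since $9.8<\pi^2$ and $m+121/16>9\geq8+2/m$.
\end{proof}

\section{Remarks}

Theorem~\ref{thm: stretch} is a weak form of Minkowski's theorem on the successive minima of a ball, and could be deduced from its Hurwitz version \cite[Theorem 2.2]{V}. That theorem charges only for a linearly independent set of vectors, whereas ours charges for every short vector. Rogers' argument, however, bounds the sum over the independent set by a sum over all the short primitive vectors, so the independence is never exploited. This is why the successive minima can be dropped.

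The constant $12$ was chosen to keep the arithmetic light, and the same proof gives $15$. Indeed, the two series in \eqref{eq: theta} are at most $1+2q/(1-q^3)$ and $2q^{1/4}/(1-q^2)$, which yields $S<0.753$. If $D_m=V_{4m}/(15m)$, then the case $m=2$ still holds, and the factor $e^{S/2}$ in \eqref{eq: goal} becomes $e^{5S/8}<1.61$. This is enough, as $\frac{98}{16}\cdot1.61<\pi^2$.

Finally, the following heuristic, which plays no part in the proof, explains the choice of $\alpha$. If $\alpha^2$ is close to $s/(2m)$ and $m$ is large, then $S$ is close to $\sum_{\lambda\neq0}e^{-s|\lambda|^2}$. The induction then sustains the density $cm/2^{4m}$ as long as
$$c<\frac{24\log(2\pi^2/s^2)}{\sum_{\lambda\in\w\setminus\{0\}}e^{-s|\lambda|^2}},$$
and $s=7/2$ is a convenient value near the maximum. The corresponding expression over $\Z$ is $\log(\pi/s)/\sum_{\ell\neq0}e^{-s\ell^2}$, whose maximum is about $1.68$, the constant of \cite{DR}. Theorem~\ref{thm: main} may thus be viewed as a Hurwitz counterpart of the Davenport--Rogers bound, just as \eqref{eq: vance} is a Hurwitz counterpart of Rogers' bound.

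\end{document}
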